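# Nozaki–Bekki Holes Are Unstable in Two and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic complex Ginzburg–Landau equation has an explicit family of wave sources, the Nozaki–Bekki holes, which are stable on the line in a band of parameters. We ask whether they survive as straight dark strips in higher dimensions. We prove that every such strip, standing or moving, is linearly unstable for all unequal dispersion coefficients. For slow holes we obtain the exact long-wave dispersion relation of transverse modes. We also give an explicit parameter range in which no exponential weight removes the instability.

## I. Preliminary Remarks

### A. The equation

We consider the complex Ginzburg–Landau equation (CGLe)

$$\partial_tA=A+(1+ib)\Delta A-(1+ic)|A|^2A \tag{1}$$

in $D\ge2$ dimensions, with $b\ne c$. By complex conjugation we may take $b>c$. Let $\gamma$ be the positive root of $(b-c)(2-\gamma^2)=3\gamma(1+bc)$, and put

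$$G=2-\gamma^2-3i\gamma,\quad g=6\gamma^2,\quad h_b=2+3b\gamma,\quad P=h_b-\gamma^2 .$$

Then $P=3\gamma(1+b^2)/(b-c)>0$ and $(1+ib)G=P(1+ic)$. For real $\varepsilon$ define

$$\beta=\varepsilon\gamma,\quad z=\varepsilon(\gamma+2i),\quad R=1+|z|^2,\quad T=\tanh X,\quad S=1-T^2,\quad f=T+z .$$

The function $u=f\cosh^{i\gamma}X$ solves

$$u''+Vu'+au-G|u|^2u=0,\qquad V=-2i\varepsilon G,\quad a=2-3i\gamma+G|z|^2 . \tag{2}$$

The holes (Nozaki and Bekki, 1984; Bekki and Nozaki, 1985) are

$$A=\kappa\sqrt P\,u(X)\,e^{-i\varepsilon PX-i\omega t},\qquad X=\kappa(x-vt),$$

with $\kappa^{-2}=h_b+\varepsilon^2P(4+h_b)$, $v=-6(1+b^2)\beta\kappa$ and a suitable real $\omega$. The parameter $\beta\in\mathbb R$ runs through the whole family. The hole stands for $\beta=0$, and reflection reverses the sign of $\beta$.

### B. Historical remarks

The theory of holes in 1D is reviewed by Aranson and Kramer (2002, Sec. III.B). A band of stable holes in the $b,c$ plane was located by Sakaguchi (1991), Chaté and Manneville (1992), and Sasa and Iwamoto (1993). Popp *et al.* (1995) reduced the stationary linear problem for the standing hole to second order and found its core instability line analytically. Kapitula and Rubin (2000) expanded the Evans function near the conservative and relaxational limits. Beck *et al.* (2014) deduced nonlinear from spectral stability for the related sources of the cubic-quintic equation.

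Less is known in 2D. Dark solitons of the nonlinear Schrödinger equation have a snake instability (Kuznetsov and Turitsyn, 1988). The general criterion of Rousset and Tzvetkov (2010) for such instabilities relies on Hamiltonian structure, which Eq. (1) lacks. Bazhenov and Rabinovich (1993) reported that hole strips are linearly stable in a channel of finite width for a range of parameters, and later studied their interaction with spirals (Bazhenov and Rabinovich, 1994). We know of no previous result covering the whole family in unbounded space.

### C. Results

We call a hole *unstable* if the linearization of Eq. (1), in the frame moving and rotating with the hole, has spectrum with ${\rm Re}\,\lambda>0$ in $L^2(\mathbb R^D)$. It suffices to find such spectrum for one transverse wavenumber, written $\kappa k$. We also use the weighted norms $\|e^{-\alpha|X|}w\|_{L^2}$, which can remove convective instabilities (Sandstede and Scheel, 2000).

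For $|\beta|\le1/6$ the results involve the cubic

$$\Phi(h)=(h-\gamma^2)\Big\{(1+\Theta)\big[h^2-\beta^2(4+h)^2\big]-\frac{8\beta^2(4+h)}R\Big\}-2\gamma^2h\Big\{4+h+\frac{2(2-h)}R\Big\}. \tag{3}$$

The number $\Theta\ge0$ depends only on $\gamma$ and $\beta$ and is defined in Eq. (12).

**(A)** *For all $b\neq c$ and $D\ge2$, every Nozaki–Bekki hole is unstable.*

**(B)** *Let $|\beta|<1/6$ and $\Phi(h_b)\ne0$, and take a small weight $\alpha>0$. Exactly three eigenvalues tend to zero with $k$. In terms of the roots $h_j$ of $\Phi$ they are*

$$\lambda_j=-D_j(\kappa k)^2+o(k^2),\qquad D_j=(1+b^2)\,\frac{2-h_j}{h_b-h_j}.$$

**(C)** *Let $\gamma^2<2$, $|\beta|<1/6$ and $\Phi(2)>0$. Then the hole is unstable for every weight $\alpha$. If also $\Phi(h_b)<0$, then for each small $k\ne0$ there is a growing mode that decays in $X$. The hypotheses $\gamma^2<2$ and $\Phi(2)>0$ hold for the standing hole if $|b-c|\le1.11\,(1+bc)$, and for all $|\beta|<1/6$ if $|b-c|\le\frac23(1+bc)$.*

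The point $b=0.5$, $c=2$, at which Aranson and Kramer (2002) illustrate the dynamics of stable 1D holes, lies in the first of these ranges. For $\beta=0$ the condition $\Phi(h_b)=0$ takes the form of the known 1D core line, Eq. (43) of Popp *et al.* (1995). What is new here concerns $k\neq0$.

## II. General Considerations

### A. Similarity for the stability problem

A perturbation $w(X)$ of $u$ with transverse wavenumber $\kappa k$ and real growth rate $\lambda=\kappa^2(1+b^2)\Lambda$ satisfies

$$Lw\equiv w''+Vw'+aw-G(2|u|^2w+u^2w^*)=\mu w,\qquad \mu=\mu_1+i\mu_2=k^2+(1-ib)\Lambda . \tag{4}$$

For complex $\lambda$ one complexifies this real-linear system, with $\mu_1=k^2+\Lambda$ and $\mu_2=-b\Lambda$.

The operator $L$ depends only on $\gamma$ and $\beta$. Thus $b$, $k$ and $\lambda$ enter only through $\mu$. This extends to spectra the similarity transformation for coherent structures (Hagan, 1982; Aranson and Kramer, 2002, Sec. II.C). A related use of it for curved filaments is due to Gabbay *et al.* (1997).

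We label the direction of $\mu$ by

$$h=2-3\gamma\frac{\mu_2}{\mu_1}=\frac{2k^2+h_b\Lambda}{k^2+\Lambda}.$$

In the sector $\Sigma=\{\mu: k^2\ge0,\ \Lambda\ge0\}$, $h$ takes the values between $2$ and $h_b$.

### B. The emitted waves

For $X\to\pm\infty$ put $F=|z\pm1|^2$ and $\nu=-2\varepsilon(2-\gamma^2)\pm2\gamma$. The spatial exponents $p$ of $w/u$ are the roots of

$$\mathcal D=\big[p^2-6\beta p-(2-\gamma^2)F-\mu_1\big]^2+\big[\nu p+3\gamma F-\mu_2\big]^2-|G|^2F^2 .$$

At $\mu=0$ this factorizes as

$$\mathcal D=p\,(p\pm2)\,\big[p^2-(12\beta\pm2)p+gF\big]. \tag{5}$$

We call $p$ decaying if $\pm{\rm Re}\,p<0$. For large $\mu\in\Sigma$ there are two decaying exponents on each side. If $\pm{\rm Re}\,p=\alpha$ for some exponent, then $\lambda$ lies in the continuous spectrum for the weight $\alpha$. We need four facts.

**(i)** The root near zero is $p\simeq\mp[(2-\gamma^2)k^2+P\Lambda]/g$. It decays for small nonzero $\mu\in\Sigma$ if $\gamma^2<2$ or $k=0$.

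**(ii)** Holes with $|\beta|>1/6$ are unstable. Indeed, for $\beta>1/6$ both roots of the quadratic factor in Eq. (5) decay at $-\infty$. By (i), all four exponents decay there for $k=0$ and small $\Lambda>0$. So an exponent is imaginary at some $\Lambda>0$.

**(iii)** If $\gamma^2<2$, $|\beta|\le1/6$ and $\mu>0$ is real, no exponent is imaginary. To see this, put $p=iq$ and $\varrho=q^2+\mu$. Then

$${\rm Im}\,\mathcal D=2q\,(6\beta\varrho\pm gF),\qquad {\rm Re}\,\mathcal D=\varrho^2+2(2-\gamma^2)F\mu-(gF-4\mp24\beta)\,q^2 .$$

For $q=0$ the real part is positive. For $q\ne0$, a vanishing imaginary part gives $\varrho=gF/(6|\beta|)\ge gF\ge gF-4\mp24\beta$. The real part is then again positive.

**(iv)** The hole is unstable if an emitted wave, of wavenumber $Q$, violates the Eckhaus condition $1+bc\ge2(1+c^2)Q^2/(1-Q^2)$ (Aranson and Kramer, 2002, Sec. II.D). At $-\infty$ we have $Q=-\kappa(\varepsilon P+\gamma)$ and $1-Q^2=\kappa^2P|z-1|^2$. Also $1+bc=(1+b^2)(2-\gamma^2)/P$. The condition becomes

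$$\Big(\beta+\frac{\gamma^2}P\Big)^2\le\frac{(2-\gamma^2)\,[\gamma^2(1-\beta)^2+4\beta^2]}{2(1+\gamma^2)(4+\gamma^2)} . \tag{6}$$

For $\beta\ge0$ it forces $\gamma^2<2$.

### C. The Evans function

Suppose that on each side the two most strongly decaying exponents are separated in real part from the other two. The corresponding solutions of Eq. (4) form a real plane on each side. The Evans function $E(\mu)$ is the $4\times4$ determinant of the data $(w,w')$ at $X=0$ of bases of these planes (Alexander *et al.*, 1990). Its zeros give eigenfunctions.

For large $\mu\in\Sigma$ the planes approach $w'=\mp\sqrt\mu\,w$, so $E\ne0$. For $\gamma^2<2$ and $|\beta|\le1/6$, (iii) allows us to orient the planes continuously in $(\gamma,\beta,\mu>0)$. We do so with $E>0$ for large $\mu$.

Near $\mu=0$ the planes belong to the exponents near $0$ and $\mp2$, and they extend analytically in $(\mu_1,\mu_2)$. For $|\beta|<1/6$ this follows from the gap in Eq. (5). At $|\beta|=1/6$ it follows from the gap lemma (Gardner and Zumbrun, 1998; Kapitula and Sandstede, 1998). That lemma says that the solution space of an isolated group of exponents stays analytic in the parameters while the overlap in real parts with the other exponents is less than the convergence rate of the coefficients, here $2$.

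At $\mu=0$ both planes are spanned by the neutral modes $u'$ and $iu$.

## III. Dynamics of the Core

### A. Adjoint modes

Let $\psi$ be a real solution of

$$\psi''+(2T+12\beta)\psi'+g|f|^2\psi=0 . \tag{7}$$

All solutions decay exponentially at both ends if $|\beta|<1/6$, and are bounded if $|\beta|=1/6$. Put

$$\chi=(\psi'+2i\gamma f^*\psi)\cosh^{-i\gamma}X .$$

Eliminating $\psi''$ by Eq. (7), one finds

$$J\equiv u\chi'-u'\chi-Vu\chi=-(2|f|^2+S)\psi'-\big[2\gamma^2(T+\beta)|f|^2+8\beta(|f|^2+S)\big]\psi .$$

Differentiating, with $(|f|^2)'=2(T+\beta)S$ and $|f|^2=(T+\beta)^2+4\varepsilon^2$, gives $J'=2|u|^2{\rm Re}(G\chi u)$. By Eq. (2) this is the adjoint equation

$$\chi''-V\chi'+a\chi-2G|u|^2\chi-G^*u^{*2}\chi^*=0 .$$

The map $\psi\mapsto\chi$ is injective, so we have two independent adjoint modes.

For $|\beta|<1/6$ write

$$I(w)=\int\chi w\,dX,\qquad \ell={\rm Re}\,I,\qquad \langle\varphi\rangle=\int\varphi\psi\,dX .$$

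Then $\ell(Lw)=0$ for $w$ of polynomial growth. Likewise $\langle\mathcal A\varphi\rangle=0$, where

$$\mathcal A\varphi=\varphi''-[(2T+12\beta)\varphi]'+g|f|^2\varphi .$$

We shall use

$$\mathcal A1=g|f|^2-2S,\qquad \mathcal AT=gT|f|^2-6ST-12\beta S,\qquad \mathcal A(X\varphi)=X\mathcal A\varphi+2\varphi'-(2T+12\beta)\varphi . \tag{8}$$

Integration by parts gives $I(\varphi\cosh^{i\gamma}X)=\langle2i\gamma f^*\varphi-\varphi'\rangle$. For $u$ and $u'$ the expression inside the brackets equals, respectively,

$$\Big(\frac{2i}{3\gamma}-1\Big)S+\frac i{3\gamma}\mathcal A1,\qquad \beta(2+i\gamma)S-\frac13\mathcal AT . \tag{9}$$

Hence $I(u)=(2i/3\gamma-1)\langle S\rangle$ and $I(u')=\beta(2+i\gamma)\langle S\rangle$.

### B. A positive transform

Let $|\beta|\le1/6$ and $\langle S\rangle=0$. Although $\psi$ may oscillate, the following transform has one sign. Put $s=\tanh\tau$, $\phi=T-\tanh(X+\tau)$, and

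$$\Psi(\tau)=\langle\phi\rangle=s^2\Big\langle\frac{ST}{1+sT}\Big\rangle .$$

Define

$$\mathcal B=\partial_\tau^2+(2\coth\tau-12\beta)\partial_\tau+gW,\qquad W=|\coth\tau-z|^2 .$$

The addition formula $T\tanh(X+\tau)=1+\phi\coth\tau$ and its $\tau$-derivative give

$$\mathcal B\phi=\mathcal A\phi+(6+g)ST+\big[2(6+g)\beta-(2+g)\coth\tau\big]S .$$

Since $\phi$ decays exponentially in $X$, we obtain

$$\mathcal B\Psi=C,\qquad C=(6+g)\langle ST\rangle,\qquad \Psi=O(\tau^2). \tag{10}$$

For $\tau>0$ the energy $H=\Psi'^2+gW\Psi^2-2C\Psi$ starts at zero and obeys

$$H'=-2(2\coth\tau-12\beta)\Psi'^2+gW'\Psi^2\le0 .$$

The half-line $\tau<0$ is the same problem with $\beta\to-\beta$. Therefore

$$\Psi'^2+gW\Psi^2\le2C\Psi . \tag{11}$$

If $C=0$, then $\Psi\equiv0$. All moments $\langle ST^n\rangle$ then vanish, so $\psi=0$. Thus $\langle S\rangle$ and $\langle ST\rangle$ are coordinates on the solutions of Eq. (7). We fix a basis, with corresponding $\chi_j$ and $\ell_j$, by

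$$\psi_1:\ \langle S\rangle=0,\ \ C=gR_*;\qquad\quad \psi_2:\ \langle S\rangle=1,\ \ C=0 .$$

Here $R_*=R-4\beta^2/R=|z^2-1|^2/R>0$.

From now on $\Psi$, $I$ and $\langle\cdot\rangle$ refer to $\psi_1$. By Eq. (11), $\Psi\ge0$, and $\Psi$ and $\Psi'$ are bounded. Since $X=\frac12\int_{-1}^1T(1+sT)^{-1}ds$,

$$\Theta\equiv\langle XS\rangle=\frac12\int_{-1}^1\frac{\Psi}{s^2}\,ds\ \ge0 . \tag{12}$$

For $|\beta|<1/6$, the relations $\langle\mathcal A1\rangle=\langle\mathcal AT\rangle=0$ give $\langle T\rangle=1$ and $\langle1\rangle=-2\beta/R$. Equations (8) and (9) then yield $I(u)=I(u')=0$ and

$$\begin{aligned}
I(Xu)&=(2i/3\gamma-1)(1+\Theta)-z^*\langle1\rangle,\\
I(Xu')&=\beta(2+i\gamma)(\Theta-1)-(2/3+i\gamma)\langle1\rangle,\\
I(\partial_\varepsilon u)&=2i\gamma(\gamma+2i)\,(1+z^*\langle1\rangle).
\end{aligned} \tag{13}$$

### C. Long-wave expansion

Let $|\beta|<1/6$. In each plane choose analytic solutions that reduce to $u'$ and $iu$ at $\mu=0$. Join them into piecewise solutions $w_1,w_2$. We adjust the bases so that the jumps at $X=0$ lie in a fixed complement of the data of $u'$ and $iu$.

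By Green's formula the numbers $\ell_i(\mu w_j)$ are coordinates of these jumps. Hence

$$E=K_0\,(1+O(\mu))\,\det\big[\ell_i(\mu w_j)\big],\qquad K_0\ne0 .$$

Write $\mu=\mu_1\hat\mu$ with $\hat\mu=1+i(2-h)/3\gamma$. The first row vanishes at first order. In the second row,

$$\ell_2(\hat\mu u')=\frac{\beta(4+h)}3,\qquad \ell_2(\hat\mu\,iu)=-\frac h{3\gamma}.$$

So both functionals annihilate $\hat\mu n$, where $n=hu'+i\beta\gamma(4+h)u$. If $L\tilde w=\hat\mu n$, the corresponding combination of $w_1,w_2$ equals $n+\mu_1\tilde w+O(\mu^2)$ up to neutral modes. These do not contribute to $\ell_1(\hat\mu\,\cdot)$. The determinant is therefore

$$-\frac{\mu_1^3}{3\gamma}\,\ell_1(\hat\mu\tilde w)+O(\mu^4).$$

The function $\tilde w$ can be written down. Differentiating Eq. (2) along changes of wavenumber, of scale and of $\varepsilon$ gives

$$L(iXu)=2iu'+iVu,\qquad L(Xu'+u)=-Vu'-2au,\qquad L\,\partial_\varepsilon u=2iGu'-2\varepsilon(4+\gamma^2)Gu .$$

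Comparing the coefficients of $u$ and $u'$, one verifies that

$$6\gamma\tilde w=-h(h-\gamma^2)\,iXu-\varepsilon(h-\gamma^2)(4+h)(Xu'+u)+\big[h+\varepsilon^2(h-\gamma^2)(4+h)\big]\partial_\varepsilon u .$$

From Eq. (13),

$$\begin{aligned}
\ell_1(\hat\mu\,iXu)&=-\frac{h(1+\Theta)}{3\gamma}-\frac{\varepsilon(4+h)\langle1\rangle}3,\\
\ell_1(\hat\mu\,Xu')&=\frac{\beta(4+h)(\Theta-1)-h\langle1\rangle}3,\\
\ell_1(\hat\mu\,\partial_\varepsilon u)&=-\frac{2\gamma}3\Big[4+h+\frac{2(2-h)}R\Big].
\end{aligned}$$

Adding the terms gives $18\gamma^2\ell_1(\hat\mu\tilde w)=\Phi(h)$, with $\Phi$ as in Eq. (3). Thus

$$E(\mu)=-K\mu_1^3\,\Phi(h)+O(|\mu|^4),\qquad K\ne0 . \tag{14}$$

The constant $K$ is determined by the data at $X=0$ of $u'$, $iu$, $\chi_1$ and $\chi_2$. By Sec. III.B these data and $\Theta$ are continuous up to $|\beta|=1/6$, and $\chi_1,\chi_2$ remain independent there. So Eq. (14), with $K\ne0$, holds at $|\beta|=1/6$ as well.

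Result (B) now follows. At fixed $b$, the leading term in Eq. (14) is a homogeneous cubic in $(k^2,\Lambda)$ whose $\Lambda^3$ coefficient is $-K\Phi(h_b)$. Its zeros are $\Lambda=-k^2(2-h_j)/(h_b-h_j)$, and Rouché's theorem controls the remainder.

### D. The sign of $K$

We claim that $K>0$ on the connected set $0<\gamma^2<2$, $|\beta|\le1/6$. By continuity it is enough to take $\beta=0$ and $g<1$, where $\Phi(2)=4[(2-\gamma^2)(1+\Theta)-g]>0$.

Here $\psi_1$ is odd and $\psi_2$ is even. The function $Y=\psi\cosh X$ obeys $Y''=(1-gT^2)Y$, so neither changes sign for $X>0$. Their normalizations then give $\psi_1'(0)>0$ and $\psi_2(0)>0$.

Take a basis $w_1,w_2$ at $+\infty$, and use its mirror image at $-\infty$. Up to a positive factor,

$$E={\rm Im}(w_1^*w_2)\;{\rm Im}(w_1'^*w_2')\big|_{X=0}.$$

This is positive for large $\mu$, as required.

For small real $\mu$ choose $w_1=2u'+\mu\tilde w+O(\mu^2)$, where $\tilde w$ is even, and $w_2=iu+O(\mu)$. Green's formula on $X>0$, with $\chi_2$ and $\chi_1$ respectively, gives

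$$g\,\psi_2(0)\,{\rm Im}\,w_2(0)=\mu+O(\mu^2),\qquad \psi_1'(0)\,{\rm Re}\,w_1'(0)=-\frac{\mu^2\Phi(2)}{36\gamma^2}+O(\mu^3).$$

Hence $E\simeq2\,{\rm Im}\,w_2(0)\,{\rm Re}\,w_1'(0)<0$, and $K>0$.

## IV. Instability in 2D and 3D

### A. A criterion

The following is a sign-change argument of the type used by Pego and Weinstein (1992).

*Let $\gamma^2<2$ and $|\beta|\le1/6$. If $\Phi(h)>0$ for some $h$ in the closed interval between $2$ and $h_b$, the hole is unstable. For $|\beta|<1/6$ this holds for every weight $\alpha$.*

Fix $\alpha$, with $\alpha=0$ if $|\beta|=1/6$. If an exponent has $\pm{\rm Re}\,p=\alpha$ for some $k$ and some $\Lambda>0$, there is nothing to prove.

Otherwise exactly two exponents on each side have $\pm{\rm Re}\,p<\alpha$ whenever $\Lambda>0$. On the edge $\Lambda=0$ the exponents are separated by (iii). So $E$ is continuous on $\Sigma$ and positive for large $|\mu|$. By Eq. (5) and (i), it agrees near the origin with the function in Eq. (14).

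Choose a ray in $\Sigma$ with $\Lambda>0$ and $\Phi(h)>0$. Since $K>0$, $E$ is negative on this ray near the origin. It therefore has a zero on the ray, which is a positive eigenvalue. The argument applies in any $D\ge2$.

### B. A lower bound for $\Theta$

Let $\gamma^2<2$ and $0\le\beta\le1/6$. We show that

$$\Theta\ge(1-2\beta)\,\Theta_0,\qquad \Theta_0=\frac{2g}{3M},\qquad M=\max\{2+g,\ 3.52+g/3\}. \tag{15}$$

Multiply Eq. (10) by $\eta=(1-s^2)\zeta(s)$, with $\zeta$ a polynomial, and integrate over $\tau>0$. The boundary terms vanish, and

$$gR_*\int_0^1\zeta\,ds=\int_0^1\frac\Psi{s^2}\,B\,ds,\qquad B=s^2\partial_s\Big[(1-s^2)\partial_s\eta-\Big(\frac2s-12\beta\Big)\eta\Big]+g|1-zs|^2\zeta . \tag{16}$$

For $\zeta=1-2s/3$,

$$B=2+g+\tfrac23s\,(4s^2+9s^3-12s^4-g)-\beta\big[12s^2(\tfrac23+2s-2s^2)+2gs\zeta\big]+6\beta^2(4+\gamma^2)s^2\zeta .$$

On $[0,1]$ the quartic $4s^2+9s^3-12s^4$ is largest at $s=(27+\sqrt{2265})/96$, where it is less than $2.28$. So the terms without $\beta$ add up to at most $M$.

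Since $\beta(4+\gamma^2)\le1$, the remaining terms are at most $-8\beta s^2+6\beta s^2\le0$. On the half-line $\tau<0$ the sign of $\beta$ is reversed, and they are at most $\beta(10.54+0.75g+2)\le3.6\beta M$.

Finally, $R_*\ge R-4\beta^2\ge1-\beta^2$. Using $\Psi\ge0$ in Eqs. (12) and (16),

$$\Theta\ge\frac{R_*\Theta_0}2\Big(1+\frac1{1+3.6\beta}\Big)\ge(1-\beta^2)(1-1.8\beta)\,\Theta_0\ge(1-2\beta)\,\Theta_0 .$$

### C. Proof of (A)

By reflection, (ii) and (iv), we may assume that $0\le\beta\le1/6$ and that Eq. (6) holds. Put

$$\xi=\gamma^2<2,\qquad h=\max\{2,h_b\},\qquad \sigma=\frac\xi{h-\xi},\qquad \rho^2=\frac{\xi(2-\xi)}{2(1+\xi)(4+\xi)} .$$

By Sec. IV.A it suffices to show that $\Phi(h)>0$.

First, $\rho<0.24$, because $1.1152\,\xi^2-1.424\,\xi+0.4608$ has no real zero. Next, $\sigma\le\xi/P$, so Eq. (6) gives

$$\sigma^2+2\beta\sigma\le\rho^2(1-2\beta).$$

It follows that

$$\sigma\le\rho\,(1-3.5\beta). \tag{17}$$

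Otherwise, since $2/\rho>8$, the left side of the previous inequality would exceed $\rho^2(1-3.5\beta)(1+4.5\beta)\ge\rho^2(1-2\beta)$.

For $h\ge2$, Eqs. (3), (15) and (17) give

$$\frac{\Phi(h)}{h^2(h-\xi)}\ge(1+\Theta)(1-9\beta^2)-12\beta^2-2\sigma\Big(1+\frac4h\Big)\ge(1-3.5\beta)\Big[1+\Theta_0-2\rho\Big(1+\frac4h\Big)\Big].$$

In the last step we used $\beta^2\le\beta/6$. It remains to show that the square bracket is positive.

*Case $\xi\le0.38$.* Here $\Theta_0=50\xi/(44+25\xi)$ and $2\rho(1+4/h)\le6\rho$. The inequality $(1+\Theta_0)^2>36\rho^2$ is equivalent to

$$N(\xi)\equiv7744-33616\,\xi+13084\,\xi^2+51825\,\xi^3+16875\,\xi^4>0 .$$

We have $N(0.36)>39$, $|N'(0.36)|<897$, and $N''\ge26168$ for $\xi\ge0$. Hence $N>39-897^2/52336>0$.

*Case $\xi\ge0.38$.* Here $\Theta_0=2g/(6+3g)>0.355$ and $8\rho^2/\xi<1.073$. Also $h=\xi(1+1/\sigma)\ge\xi(1+1/\rho)$. Hence

$$2\rho\Big(1+\frac4h\Big)\le2\rho+\frac{1.073}{1+\rho}\le0.48+\frac{1.073}{1.24}<1.35<1+\Theta_0 .$$

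This proves (A).

### D. Proof of (C)

The first assertion is the criterion of Sec. IV.A at $h=2$.

If $\Phi(2)>0>\Phi(h_b)$, Eq. (14) shows that for each small $k\ne0$ the function $E$ changes sign at some $\Lambda>0$ of order $k^2$. By (i) the eigenfunction decays in $X$.

For the parameter ranges, note that

$$\tfrac14\Phi(2)=(2-\xi)\Big[(1+\Theta)(1-9\beta^2)-\frac{12\beta^2}R\Big]-6\xi ,$$

and that $|b-c|/(1+bc)=3\gamma/(2-\gamma^2)$ increases with $\gamma$.

- If this ratio is at most $1.11$, then $\xi<0.366$, so $225\xi^2+158\xi<88$. By Eq. (15) this gives $\Phi(2)>0$ for $\beta=0$.
- If it is at most $2/3$, then $\xi<1/6$. For $|\beta|<1/6$ the square bracket exceeds $3/4-12/61$, and this exceeds $6/11>6\xi/(2-\xi)$.

The constant $1.11$ is close to optimal for this criterion. For $\beta=0$, the choice $\zeta=1$ in Eq. (16) gives $B=2+g+6s^4$, so $\Theta\le g/(2+g)$. Then $\Phi(2)<0$ whenever $|b-c|\ge1.22\,(1+bc)>0$.

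## V. Concluding Remarks

The stability of Nozaki–Bekki holes on the line does not extend to unbounded space of higher dimension. Whenever the emitted waves are stable, the core has a growing mode, either uniform or modulated along the strip. This is compatible with stability in a narrow channel, where long transverse waves are excluded.

Several questions remain open.

- Our results concern linear instability. The nonlinear outcome, presumably a row of spirals, is not established here.
- Outside the range (C) the instability found here may lie only in the emitted waves, and may be convective. We have not decided where strips are stable in a weighted norm.
- Strips carrying a phase gradient along their length are not covered.
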